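# A short proof of the equilibrium perturbation theorems for generalized exclusion and the anharmonic chain

Claude

*Autonomous unpublished manuscript*

**Abstract.** Xu and Zhao derived Burgers equations for perturbations of size $N^{-\alpha}$ of an equilibrium state, observed on the time scale $N^{1+\kappa}$. Their two models are the generalized exclusion process in dimension $d$ and a noisy chain of anharmonic oscillators. We give a short, self-contained proof of their entropy estimates and limit theorems. Both models are reduced to one inequality for two-point functions, which follows from second-moment computations after a Doob decomposition in space. The proof also enlarges the range of parameters. For the chain with a suitable noise strength, it reaches every $\kappa=\alpha<1/2$ in place of $\kappa=\alpha<1/5$.

## 1 Introduction

Under Euler scaling, the conserved quantities of an asymmetric particle system are expected to follow a hyperbolic conservation law. A small disturbance of a constant state is only transported on that scale, and its shape changes over longer times. Esposito, Marra and Yau [3] identified this slow evolution for asymmetric exclusion in $d\ge3$. In one dimension, Seppäläinen [12] obtained the inviscid Burgers equation for the stick process, with disturbances of size $N^{-\alpha}$, $\alpha<1/2$. Tóth and Valkó [14] treated a large class of models for $\alpha<1/5$, up to the first shock, and Valkó [15] did the same for two conservation laws. Diffusive-scale results for weakly asymmetric exclusion and zero-range dynamics appear in [6] and [20].

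We are concerned with the theorems of Xu and Zhao [18]. For exclusion, their proof uses the method of Jara and Menezes [7]: a refined entropy inequality, a flow lemma, and several sub-Gaussian estimates for quadratic expressions. For the chain it uses two results of [17], an equivalence of inhomogeneous ensembles and a gradient bound for a many-particle Poisson equation. Equivalence of ensembles also underlies the recent entropy bounds of Landim and Sethuraman [9], together with a logarithmic Sobolev inequality. The proof below quotes none of these results.

### 1.1 Weakly nonlinear waves

Near a strictly hyperbolic constant state $v_*$, and in the absence of resonances, geometric optics [2] describes solutions of a one-dimensional conservation law by
$$v(t,u)\approx v_*+\varepsilon\sum_k\sigma_k(\varepsilon t,u-\lambda_kt)\,\mathbf r_k .$$
Here $\lambda_k$ and $\mathbf r_k$ are the characteristic speeds and directions, and each $\sigma_k$ solves a Burgers equation.

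We take $\varepsilon=N^{-\alpha}$ and accelerate the dynamics by $N^{1+\kappa}$, with $0<\kappa\le\alpha$. The slow time is then $s=N^{\kappa-\alpha}t$. Relative to equilibrium, a product measure with such a profile has entropy of order
$$\Theta:=N^d\varepsilon^2=N^{d-2\alpha}.$$
The task is to show that the law of the process has entropy $o(\Theta)$ relative to this product measure.

### 1.2 The method and its sources

The framework is Yau's relative entropy method [19], supported by the a priori Dirichlet form bound of Guo, Papanicolaou and Varadhan [5]. We compute the generator only on linear functions.

The main simplification is Lemma A.1. Reveal the sites one at a time under the law of the process. Each centered one-site variable splits into a predictable part and a martingale increment. The entropy controls the sum of squares of the predictable parts, and the increments are orthogonal. These two facts replace all exponential moment estimates on blocks.

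Combining the chain rule with Pinsker's inequality goes back to Marton [11], and the weighted Pinsker inequality we reprove is a form of one due to Bolley and Villani [1]. Wang and Zhao [16] use a similar splitting for sequentially interacting diffusions.

#### 1.2.1 Exclusion

The only nonlinear term is a nearest-neighbor two-point function. As in [7], and earlier in equilibrium in [4], we move one of its factors away at the cost of the Dirichlet form. We move it along the path of a Pólya urn, whose flow is known from Levin and Peres [10]. A single pointwise inequality then gives all the bounds we need on the flow.

#### 1.2.2 The chain

A one-variable Stein equation [13] turns the nonlinear part of the force into a two-point function. The estimate proved for exclusion then applies unchanged, and no conditioning on block averages is needed. As in [15, 18], the reference profile needs a second-order correction. We obtain it from one scalar potential.

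### 1.3 Notation

Throughout, $N$ is large, and $C$ denotes constants independent of $N$, of $t\in[0,T]$ and of the length $\ell$ introduced later. For arrays indexed by $\mathbb T_N^d=(\mathbb Z/N\mathbb Z)^d$, put $\nabla_jF_x=F_{x+e_j}-F_x$. The $\ell^p$ norm of a deterministic array $b$ is $|b|_p$. Given a law $\mu$ on configurations, write
$$\langle F,G\rangle=E_\mu\sum_xF_xG_x,\qquad \|F\|^2=\langle F,F\rangle .$$
In the dynamical arguments $\mu=\mu_t$, the law of the process at time $t$. Relative entropy is $H(\mu|\nu)=E_\mu[\log(d\mu/d\nu)]$.

An array $g$ is *regular* for a product measure $\nu=\bigotimes_x\nu_x$ if each $g_x$ is a function of $\eta_x$ alone and
$$\int g_x\,d\nu_x=0,\qquad \int e^{g_x^2/B}\,d\nu_x\le B,$$
with a constant $B$ independent of $x$, $N$ and $t$.

## 2 The generalized exclusion process

Fix an integer $K\ge1$ and rates $p_1,\dots,p_{2d}\ge0$ with $p_i+p_{i+d}>0$ for $i\le d$. Put $e_{i+d}=-e_i$ and $m=(p_i-p_{i+d})_{i\le d}$. On $\{0,\dots,K\}^{\mathbb T_N^d}$ consider
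$$\mathcal Lf(\eta)=\sum_{i=1}^{2d}\sum_xp_i\,c_{x,x+e_i}(\eta)\big[f(\eta^{x,x+e_i})-f(\eta)\big],\qquad c_{x,y}(\eta)=\eta_x(K-\eta_y),$$
where $\eta^{x,y}$ results from moving one particle from $x$ to $y$. Let $\mu_t$ be the law at time $t$ of the process generated by $N^{1+\kappa}\mathcal L$.

Fix $\varrho_*\in(0,K)$, and let $\nu_*$ be the product of binomial laws with $K$ trials and mean $\varrho_*$. The binomial weights give, for every function $F$,
$$\int c_{x,y}(\eta)F(\eta^{x,y})\,d\nu_*=\int c_{y,x}F\,d\nu_*,\qquad c_{y,x}-c_{x,y}=K(\eta_y-\eta_x).\tag{2.1}$$
In particular, $\nu_*$ is invariant.

Let $\rho$ be the classical solution of
$$\partial_s\rho=m\cdot\nabla(\rho^2),\qquad \rho(0,\cdot)=\rho^{\rm ini}\in C^\infty(\mathbb T^d).\tag{2.2}$$
If $\kappa=\alpha$, fix $T$ such that $\rho$ is smooth on $[0,T]$. If $\kappa<\alpha$, any $T$ is allowed, because $N^{\kappa-\alpha}T\to0$. With $\lambda=K-2\varrho_*$, set
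$$\varrho(t,u)=\varrho_*+\varepsilon\rho\big(N^{\kappa-\alpha}t,\;u-N^\kappa\lambda tm\big).$$
Let $\nu_t$ be the product of binomial laws with means $\varrho_x=\varrho(t,x/N)$, and put $H_N(t)=H(\mu_t|\nu_t)$.

**Theorem 2.1.** *Let $0<\kappa\le\alpha$, with $\kappa<1/3$ if $d=1$ and $\kappa<1$ if $d\ge2$. If $H_N(0)=o(N^{d-2\alpha})$, then $\sup_{t\le T}H_N(t)=o(N^{d-2\alpha})$.*

**Theorem 2.2.** *Assume in addition that $\alpha<d/2$. For $t\le T$ and $\varphi\in C(\mathbb T^d)$,*
$$\frac1{N^{d-\alpha}}\sum_x\big(\eta_x(t)-\varrho_*\big)\,\varphi\Big(\frac xN-N^\kappa\lambda tm\Big)\longrightarrow\int_{\mathbb T^d}\rho(s,u)\varphi(u)\,du$$
*in $L^2$, and hence in probability. Here $s=t$ if $\kappa=\alpha$, and $s=0$ if $\kappa<\alpha$.*

**Remark 2.3.** These statements contain [18, Theorems 2.1 and 2.2]. The exponents agree for $d\ge2$. For $d=1$, [18] requires $\kappa\le\alpha$ and $\kappa<1-2\alpha$, which imply $3\kappa\le\kappa+2\alpha<1$. We do not reach the conjectured range $\kappa=\alpha<1/2$ in $d=1$, and we do not go past shocks.

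## 3 The entropy estimate for exclusion

Put $M=N^{1+\kappa}$ and $\xi_x=\eta_x-\varrho_x$. The array $\xi$ is bounded and centered under $\nu_t$, so it is regular. For $\mu=f\nu_*$ define
$$D(\mu)=\sum_{j=1}^d\sum_yD_{y,j},\qquad D_{y,j}=\int c_{y,y+e_j}\Big(\sqrt{f(\eta^{y,y+e_j})}-\sqrt{f(\eta)}\Big)^2d\nu_* .$$
The chemical potential is $\theta(\varrho)=\log\frac{\varrho(K-\varrho_*)}{\varrho_*(K-\varrho)}$, and we write $\theta_x=\theta(\varrho_x)$. The current from $x$ to $x+e_i$ is $J_i(\eta_x,\eta_{x+e_i})$, where
$$J_i(y,z)=K(p_iy-p_{i+d}z)-m_iyz .$$
Thus $\mathcal L\sum_x\theta_x\eta_x=\sum_{i\le d}\sum_x(\nabla_i\theta_x)\,J_i(\eta_x,\eta_{x+e_i})$.

Substitute $\eta=\varrho+\xi$ in this formula. Lemma A.3(ii) shows that $H_N$ is bounded on $[0,T]$ and that
$$H_N(t)\le H_N(0)+\int_0^t(\mathcal R+\mathcal E)\,dt',\qquad \int_0^TD(\mu_t)\,dt\le\frac{C\Theta}M,\tag{3.1}$$
where
$$\mathcal R=\sum_{i\le d}\sum_xMm_i(\nabla_i\theta_x)\,E_{\mu_t}[\xi_x\xi_{x+e_i}],$$
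$$\mathcal E=-\langle b,\xi\rangle-M\sum_{i\le d}\sum_x(\nabla_i\theta_x)\,J_i(\varrho_x,\varrho_{x+e_i}),$$
$$b_x=\dot\theta_x+M\sum_{i\le d}\Big[(Kp_i-m_i\varrho_{x+e_i})\nabla_i\theta_x-(Kp_{i+d}+m_i\varrho_{x-e_i})\nabla_i\theta_{x-e_i}\Big].$$

### 3.1 Proofs of Theorems 2.1 and 2.2

**Lemma 3.1.** $\mathcal E\le C\big(H_N(t)+\Theta N^{\kappa-1}\big)$.

*Proof.* The first and second spatial derivatives of $\varrho$ are $O(\varepsilon)$. Taylor's formula gives
$$b_x=\theta'(\varrho)\big[\partial_t\varrho+N^\kappa(K-2\varrho)\,m\cdot\nabla\varrho\big](t,x/N)+O(\varepsilon N^{\kappa-1}).$$
The bracket equals $\varepsilon^2N^\kappa(\partial_s\rho-m\cdot\nabla\rho^2)=0$. Hence (A.1) bounds $|\langle b,\xi\rangle|$ by $C(H_N+\Theta N^{2\kappa-2})$.

Next, $\theta'(y)J_i(y,y)=Km_i$, so
$$(\nabla_i\theta_x)\,J_i(\varrho_x,\varrho_{x+e_i})=Km_i\nabla_i\varrho_x+O(\varepsilon^2N^{-2}).$$
The gradients sum to zero. The second term of $\mathcal E$ is therefore $O(\Theta N^{\kappa-1})$. ∎

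**Lemma 3.2.** *Fix $j\le d$. If each $h_y$ is a function that does not depend on $\eta_y$ or $\eta_{y+e_j}$, then*
$$|\langle h,\nabla_j\xi\rangle|\le\sqrt I\,\|h\|,\qquad I=C\big(D(\mu_t)+\Theta N^{-2}\big).$$

*Proof.* Write $z=y+e_j$ and $\mu_t=f\nu_*$. By (2.1),
$$K\,E_{\mu_t}[h_y(\eta_z-\eta_y)]=\int h_y\,c_{y,z}\,\big[f(\eta^{y,z})-f(\eta)\big]\,d\nu_* .$$
Factor the bracket as a difference of squares. By Cauchy–Schwarz and (2.1) again, the square of the right side is at most
$$2D_{y,j}\,E_{\mu_t}\big[h_y^2(c_{y,z}+c_{z,y})\big]\le4K^2D_{y,j}\,E_{\mu_t}[h_y^2].$$
Summing over $y$ gives $|\langle h,\nabla_j\eta\rangle|\le2\sqrt{D(\mu_t)}\,\|h\|$. Finally, $\nabla_j\xi=\nabla_j\eta-\nabla_j\varrho$ and $|\nabla_j\varrho|_2^2\le C\Theta N^{-2}$. ∎

The next estimate is independent of the model, and we use it again in Section 5. Put
$$\chi_\ell=\ell^{-1}\quad(d=1),\qquad \chi_\ell=\ell^{-2}(1+\log\ell)\quad(d\ge2).$$

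**Proposition 3.3.** *Let $g$ and $\xi$ be regular for a product measure $\nu$, and let $H=H(\mu|\nu)<\infty$. Suppose that, for every $j\le d$,*
$$|\langle h,\nabla_j\xi\rangle|\le\sqrt I\,\|h\|\tag{3.2}$$
*whenever each $h_y$ is a linear combination of the variables $g_x$, $x\notin\{y,y+e_j\}$. Let $a$ be deterministic with $|a|_\infty\le C_0$. Then, for $i\le d$ and integers $1\le\ell<N$,*
$$\Big|\sum_xa_xE_\mu[g_x\xi_{x+e_i}]\Big|\le C\big(H+\ell^2I+N^d|a|_\infty^2\chi_\ell\big),$$
*where $C$ depends only on $C_0$ and the regularity constant $B$.*

*Proof of Theorem 2.1.* The coefficients in $\mathcal R$ are $O(N^{\kappa-\alpha})$, and they are bounded because $\kappa\le\alpha$. By Lemma 3.2, Proposition 3.3 applies with $g=\xi$ and gives
$$\mathcal R\le C\big(H_N+\ell^2I+\Theta N^{2\kappa}\chi_\ell\big).$$
Since $M\le N^2$, (3.1) gives $\int_0^TI\,dt\le C\Theta/M$. Lemma 3.1 and Grönwall's inequality now yield
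$$\sup_{t\le T}H_N(t)\le CH_N(0)+C\Theta\Big(N^{\kappa-1}+\frac{\ell^2}M+N^{2\kappa}\chi_\ell\Big).$$

For $d=1$, take $\ell=\lfloor N^\kappa M^{1/4}\rfloor$. The last two terms in the parentheses are $O(N^{(3\kappa-1)/4})$. For $d\ge2$, take $\ell=\lfloor N^{(1+3\kappa)/4}\rfloor$. They are then $O(N^{(\kappa-1)/2}\log N)$. In both cases $\ell<N$, and the parentheses tend to zero. ∎

*Proof of Theorem 2.2.* Write $\eta_x-\varrho_*=\xi_x+(\varrho_x-\varrho_*)$. By (A.2), the contribution of $\xi$ has second moment at most $CN^{2\alpha-d}(1+H_N(t))$, which tends to zero. The remaining term is a Riemann sum of $\rho(N^{\kappa-\alpha}t,\cdot)\varphi$ on a translated grid. It converges to the stated integral by uniform continuity. ∎

### 3.2 Proof of Proposition 3.3

*Step 1: a random path.* We define a path $X_0,X_1,\dots$ starting at $e_i$. If $d=1$, let $X_n=(n+1)e_1$. If $d\ge2$, let
$$X_n=e_i+R_ne_1+(n-R_n)e_2,$$
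where $R_0=0$ and, given the past, $R_{n+1}=R_n+1$ with probability $(R_n+1)/(n+2)$ and $R_{n+1}=R_n$ otherwise. By induction, $R_n$ is uniform on $\{0,\dots,n\}$, since for $0\le k\le n+1$,
$$P(R_{n+1}=k)=\frac1{n+1}\Big(\frac k{n+2}+\frac{n+1-k}{n+2}\Big)=\frac1{n+2}.$$

Let $U$ be uniform on $\{0,\dots,\ell-1\}$ and independent of the path. For $j\le\min(d,2)$ define
$$q(z)=P(X_U=z),\qquad k_j(z)=\sum_nP\big(n<U,\ X_n=z,\ X_{n+1}=z+e_j\big).$$
The coordinates of $X_n$ are nonnegative and sum to $n+1$. Since $\ell<N$, the possible values of $X_0,\dots,X_{\ell-1}$ remain distinct and nonzero on the torus. Consequently $q(0)=k_j(0)=k_j(-e_j)=0$, and
$$|q|_1=1,\qquad |q|_2^2=\frac1{\ell^2}\sum_{n<\ell}\sum_zP(X_n=z)^2\le\chi_\ell,\qquad 0\le k_j\le\ell q.\tag{3.3}$$
The last inequality holds because $k_j(z)\le\sum_{n<\ell}P(X_n=z)=\ell q(z)$.

Put $F_x=a_xg_x$ and $(k*F)_y=\sum_zk(z)F_{y-z}$. Telescope $\xi_{x+X_U}-\xi_{x+X_0}$ along the path, average over the path, multiply by $F_x$ and sum over $x$. This gives
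$$\sum_xE_\mu[F_x\xi_{x+e_i}]=\langle q*F,\xi\rangle-\sum_j\langle k_j*F,\nabla_j\xi\rangle.\tag{3.4}$$

*Step 2: second moments.* Decompose $g=\bar g+\hat g$ and $\xi=\bar\xi+\hat\xi$ as in Lemma A.1. Put $\bar F=a\bar g$ and $\hat F=a\hat g$. For any kernel $k$, the triangle inequality and the orthogonality of the $\hat F_x$ give
$$\|k*F\|\le|k|_1\|\bar F\|+|k|_2\|\hat F\|\le C|a|_\infty\big(|k|_1\sqrt H+|k|_2N^{d/2}\big).$$
Here we also used $|k|_2\le|k|_1$. Set $\Gamma=|a|_\infty(\sqrt H+N^{d/2}|q|_2)$. By (3.3),
$$\|q*F\|\le C\Gamma,\qquad \|k_j*F\|\le C\ell\,\Gamma .$$

The variable $(k_j*F)_y$ involves neither $g_y$ nor $g_{y+e_j}$. Thus (3.2) bounds the last sum in (3.4) by $C\ell\sqrt I\,\Gamma$.

For the first term, put $\check q(z)=q(-z)$ and write
$$\langle q*F,\xi\rangle=\langle q*F,\bar\xi\rangle+\langle\bar F,\check q*\hat\xi\rangle+\langle q*\hat F,\hat\xi\rangle .$$
The third term vanishes by orthogonality, because $q(0)=0$. The first is at most $C\Gamma\sqrt H$ in absolute value. So is the second, since
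$$\|\bar F\|\le C|a|_\infty\sqrt H,\qquad \|\check q*\hat\xi\|=|q|_2\|\hat\xi\|\le C\big(N^{d/2}|q|_2+\sqrt H\big).$$

Altogether, the absolute value of (3.4) is at most
$$C\big(\sqrt H+\ell\sqrt I\big)\Gamma\le C\big(H+\ell^2I+\Gamma^2\big).$$
Since $\Gamma^2\le2C_0^2H+2N^d|a|_\infty^2\chi_\ell$, the proposition follows. ∎

## 4 The anharmonic chain

Now $d=1$ and $\eta_x=(p_x,r_x)\in\mathbb R^2$. Fix $\beta>0$ and $V\in C^2(\mathbb R)$ with $c_0^{-1}\le V''\le c_0$. The generator is $\mathcal L=\mathcal A+\gamma_N\mathcal S$, where
$$\mathcal A=\sum_x\Big[(p_x-p_{x-1})\partial_{r_x}+\big(V'(r_{x+1})-V'(r_x)\big)\partial_{p_x}\Big],\qquad \mathcal S=-\frac12\sum_x\mathcal Y_x^*\mathcal Y_x,$$
$$\mathcal Y_x=\partial_{r_{x+1}}-\partial_{r_x},\qquad \mathcal Y_x^*=\beta\big(V'(r_{x+1})-V'(r_x)\big)-\mathcal Y_x .$$
The associated stochastic equation has Lipschitz drift and additive noise. As before, $\mu_t$ is the law of the process generated by $N^{1+\kappa}\mathcal L$.

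### 4.1 Gibbs measures

Let $\pi_\tau$ be the probability measure proportional to $e^{-\beta(V(r)-\tau r)}dr$. Its mean is a smooth increasing bijection of $\tau\in\mathbb R$, with derivative $\beta\operatorname{Var}_{\pi_\tau}(r)$. The inverse function is the tension $\boldsymbol\tau(\mathfrak r)$. For $\tau=\boldsymbol\tau(\mathfrak r)$, this derivative formula and integration by parts give
$$E_{\pi_\tau}[V'(r)-\tau]=0,\qquad E_{\pi_\tau}\big[r(V'(r)-\tau)\big]=\beta^{-1}=\boldsymbol\tau'(\mathfrak r)\operatorname{Var}_{\pi_\tau}(r).\tag{4.1}$$

The one-site Gibbs measure with mean $(\mathfrak p,\mathfrak r)$ is $\mathcal N(\mathfrak p,\beta^{-1})\otimes\pi_{\boldsymbol\tau(\mathfrak r)}$. These measures have Gaussian tails, uniformly for means in a compact set. Hence a centered one-site array with $|g_x|\le C(1+|\eta_x|)$ is regular.

Fix $(\mathfrak p_*,\mathfrak r_*)$ and let $\nu_*$ be the corresponding homogeneous product measure. With respect to $\nu_*$, the operator $\mathcal A$ is antisymmetric and $\mathcal Y_x^*$ is the adjoint of $\mathcal Y_x$.

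### 4.2 The perturbation theorems

Put $c=\sqrt{\boldsymbol\tau'(\mathfrak r_*)}$ and $\tau_*''=\boldsymbol\tau''(\mathfrak r_*)$. Let $\sigma_\pm^{\rm ini}\in C^\infty(\mathbb T)$ have mean zero, and let $\sigma_\pm$ solve
$$\partial_s\sigma_\pm=\pm\frac{\tau_*''}{4c}\,\partial_u(\sigma_\pm^2),\qquad \sigma_\pm(0,\cdot)=\sigma_\pm^{\rm ini}.\tag{4.2}$$
Choose $T$ by the same rule as in Section 2. Let $\nu_t$ be the product of the Gibbs measures whose means are the values at $u=x/N$ of
$$(\mathfrak p_*,\mathfrak r_*)+\varepsilon\sum_\pm\sigma_\pm\big(N^{\kappa-\alpha}t,\;u\pm cN^\kappa t\big)\,(\pm c,1).\tag{4.3}$$
Put $H_N(t)=H(\mu_t|\nu_t)$.

**Theorem 4.1.** *Let $0<\kappa\le\alpha$ and $N^{3\kappa-1}\ll\gamma_N\ll N^{1-\kappa}$. If $H_N(0)=o(N^{1-2\alpha})$, then $\sup_{t\le T}H_N(t)=o(N^{1-2\alpha})$.*

**Theorem 4.2.** *Assume in addition that $\alpha<1/2$. For $t\le T$ and $\varphi\in C(\mathbb T)$,*
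$$\frac1{N^{1-\alpha}}\sum_x\Big(\frac{r_x(t)-\mathfrak r_*}2\pm\frac{p_x(t)-\mathfrak p_*}{2c}\Big)\varphi\Big(\frac xN\pm cN^\kappa t\Big)\longrightarrow\int_{\mathbb T}\sigma_\pm(s,u)\varphi(u)\,du$$
*in $L^2$, and hence in probability. Here $s=t$ if $\kappa=\alpha$, and $s=0$ if $\kappa<\alpha$.*

**Remark 4.3.** These statements contain [18, Theorems 4.1 and 4.2], which require $N^{5\kappa+4\alpha-1}\ll\gamma_N\ll N^{1-\kappa}$. Our interval for $\gamma_N$ is nonempty for every $\kappa<1/2$. It contains $\gamma_N=1$ when $\kappa<1/3$.

## 5 The entropy estimate for the chain

Put $M=\gamma_NN^{1+\kappa}$. The assumption on $\gamma_N$ becomes
$$N^{4\kappa}\ll M\ll N^2 .$$

We first correct the profile (4.3). The primitives $\Sigma_\pm(s,u)=\int_0^u\sigma_\pm(s,u')\,du'$ are periodic, because (4.2) preserves the mean. Evaluate $\sigma_\pm$ and $\Sigma_\pm$ at $s=N^{\kappa-\alpha}t$ and $u_\pm=u\pm cN^\kappa t$. With $\partial_0=N^{-\kappa}\partial_t$, define
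$$w=\varepsilon(\Sigma_++\Sigma_-)-\frac{\varepsilon^2\tau_*''}{4c^2}(\sigma_+\Sigma_-+\sigma_-\Sigma_+),\qquad \mathfrak p=\mathfrak p_*+\partial_0w,\qquad \mathfrak r=\mathfrak r_*+\partial_uw .$$

**Lemma 5.1.** *The profile $(\mathfrak p,\mathfrak r)$ differs from (4.3) by $O(\varepsilon^2)$. Its first and second spatial derivatives are $O(\varepsilon)$, and*
$$\partial_t\mathfrak r=N^\kappa\partial_u\mathfrak p,\qquad \partial_t\mathfrak p=N^\kappa\partial_u\boldsymbol\tau(\mathfrak r)+O(\varepsilon^2).$$

*Proof.* On functions of $(s,u_-,u_+)$ we have $\partial_u=\partial_++\partial_-$ and $\partial_0=\varepsilon\partial_s+c(\partial_+-\partial_-)$. All assertions except the last follow directly. For the last one, note that
$$\partial_0^2-c^2\partial_u^2=-4c^2\partial_+\partial_-+2c\varepsilon\,\partial_s(\partial_+-\partial_-)+\varepsilon^2\partial_s^2 .$$
Using (4.2), we obtain
$$\begin{aligned}(\partial_0^2-c^2\partial_u^2)w&=\varepsilon^2\big[2c\,\partial_s(\sigma_+-\sigma_-)+\tau_*''\partial_u(\sigma_+\sigma_-)\big]+O(\varepsilon^3)\\&=\tfrac12\varepsilon^2\tau_*''\,\partial_u(\sigma_++\sigma_-)^2+O(\varepsilon^3).\end{aligned}$$
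By Taylor's formula, $\partial_u\boldsymbol\tau(\mathfrak r)-c^2\partial_u^2w$ has the same expansion. Hence $\partial_0\mathfrak p=\partial_u\boldsymbol\tau(\mathfrak r)+O(\varepsilon^3)$. Multiply by $N^\kappa\le\varepsilon^{-1}$. ∎

Let $\mathfrak p_x$, $\mathfrak r_x$ and $\tau_x=\boldsymbol\tau(\mathfrak r_x)$ be the values of the corrected profile at $(t,x/N)$. Let $\tilde\nu_t$ be the associated product measure, and put $\tilde H(t)=H(\mu_t|\tilde\nu_t)$. By Lemma A.3(i),
$$\tilde H(t)\le C\big(H_N(t)+\Theta\varepsilon^2\big),\qquad H_N(t)\le C\big(\tilde H(t)+\Theta\varepsilon^2\big).\tag{5.1}$$
It therefore suffices to estimate $\tilde H$.

We define the Dirichlet form by duality:
$$D(\mu)=\sup_{h_x\in C_c^\infty}\Big\{2\sum_xE_\mu[\mathcal Y_x^*h_x]-\|h\|^2\Big\}.$$
Rescaling $h$ shows that, when $D(\mu)<\infty$,
$$\Big|\sum_xE_\mu[\mathcal Y_x^*h_x]\Big|\le\sqrt{D(\mu)}\,\|h\|.\tag{5.2}$$
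The measure $\mu_t$ has finite entropy, and so finite second moments. By cutoff and mollification, (5.2) for $\mu_t$ extends to $C^1$ functions $h_x$ of at most linear growth whose gradients grow at most quadratically.

Set
$$\xi_x=V'(r_x)-\tau_x,\qquad \Phi_x=\xi_x-\boldsymbol\tau'(\mathfrak r_x)(r_x-\mathfrak r_x).$$
The arrays $\xi$ and $p-\mathfrak p$ are regular for $\tilde\nu_t$. The chemical potential is $\theta_x=\beta(\mathfrak p_x-\mathfrak p_*,\,\tau_x-\boldsymbol\tau(\mathfrak r_*))$. Write $\Delta$ for the discrete Laplacian. Summation by parts gives
$$\begin{aligned}\mathcal A\sum_x\theta_x\cdot\eta_x&=-\beta\sum_x\big[(\nabla\tau_x)(p_x-\mathfrak p_x)+(\nabla\mathfrak p_{x-1})\,\xi_x\big],\\ \mathcal S\sum_x\theta_x\cdot\eta_x&=\frac{\beta^2}2\Big[\sum_x(\Delta\tau_x)\,\xi_x-|\nabla\tau|_2^2\Big].\end{aligned}$$
In the first line we used $\sum_x(\mathfrak p_x\nabla\tau_x+\tau_x\nabla\mathfrak p_{x-1})=0$.

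By Lemma A.3(ii), $\tilde H$ is bounded on $[0,T]$ and
$$\tilde H(t)\le\tilde H(0)+\beta\int_0^t(\mathcal R+\mathcal E)\,dt',\qquad \int_0^TD(\mu_t)\,dt\le\frac{C\Theta}M,\tag{5.3}$$
where
$$\mathcal R=\langle\dot{\mathfrak r},\Phi\rangle,\qquad \mathcal E=\langle b,p-\mathfrak p\rangle+\langle b',\xi\rangle+\tfrac12\beta M|\nabla\tau|_2^2,$$
$$b_x=N^{1+\kappa}\nabla\tau_x-\dot{\mathfrak p}_x,\qquad b'_x=N^{1+\kappa}\nabla\mathfrak p_{x-1}-\dot{\mathfrak r}_x-\tfrac12\beta M\Delta\tau_x .$$

### 5.1 Proofs of Theorems 4.1 and 4.2

**Lemma 5.2.** $\mathcal E\le C\tilde H(t)+o(\Theta)$, *uniformly in $t\le T$.*

*Proof.* Lemma 5.1 gives
$$|b|_\infty+|b'|_\infty\le C\varepsilon\big(\varepsilon+N^{\kappa-1}+MN^{-2}\big)=o(\varepsilon),\qquad M|\nabla\tau|_2^2\le C\Theta MN^{-2}=o(\Theta).$$
Apply (A.1) to the two linear terms. ∎

**Proposition 5.3.** *For integers $1\le\ell<N$,*
$$\mathcal R\le C\big(\tilde H(t)+\ell^2I+\Theta N^{2\kappa}\ell^{-1}\big),\qquad I=C\big(D(\mu_t)+\Theta N^{-2}\big).$$

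*Proof.* Fix $x$. Put $Q(r)=\beta(V(r)-\tau_xr)$, regard $\xi_x$ and $\Phi_x$ as functions of $r=r_x$, and define
$$g_x(r)=e^{Q(r)}\int_r^\infty\Phi_x(r')\,e^{-Q(r')}\,dr' .$$
This function solves the Stein equation
$$\beta\xi_xg_x-g_x'=\Phi_x.\tag{5.4}$$

We check that $g$ is regular. To the right of the minimizer of $Q$, convexity gives $Q(r+y)-Q(r)\ge\beta y^2/(2c_0)$ for $y\ge0$. Since $|\Phi_x(r)|\le C(1+|r|)$, it follows that $|g_x(r)|\le C(1+|r|)$ there. By (4.1), $\Phi_x$ is centered, so the integral defining $g_x$ also equals $-\int_{-\infty}^r\Phi_xe^{-Q}$. This gives the same bound to the left of the minimizer. Finally, integration by parts and (4.1) yield
$$E_{\pi_{\tau_x}}[g_x]=E_{\pi_{\tau_x}}[r\,\Phi_x]=\beta^{-1}-\beta^{-1}=0 .$$
Thus $g$ is regular for $\tilde\nu_t$. By (5.4), $g_x'$ grows at most quadratically, so (5.2) applies to linear combinations of the $g_x$.

Since $\mathcal Y_x^*g_x=\beta(\xi_{x+1}-\xi_x+\nabla\tau_x)g_x+g_x'$, equation (5.4) can be rewritten as
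$$\Phi_x=\beta g_x\xi_{x+1}+\beta(\nabla\tau_x)\,g_x-\mathcal Y_x^*g_x.\tag{5.5}$$
Multiply by $a_x=\dot{\mathfrak r}_x=O(N^{\kappa-\alpha})$, sum over $x$, and take expectations. We estimate the three resulting terms in turn.

If $h_y$ does not depend on $r_y$ or $r_{y+1}$, then $\mathcal Y_y^*h_y=\beta h_y(\nabla\xi_y+\nabla\tau_y)$. So (5.2) and $|\nabla\tau|_2^2\le C\Theta N^{-2}$ imply (3.2). By Proposition 3.3, the first term is at most $C(\tilde H+\ell^2I+\Theta N^{2\kappa}\ell^{-1})$.

By (A.1), the second term is at most $C(\tilde H+\Theta N^{-2})$.

By (5.2) and Lemma A.1, the third is at most
$$\sqrt{D(\mu_t)}\,\|ag\|\le\ell^2D(\mu_t)+C\ell^{-2}|a|_\infty^2(N+\tilde H)\le\ell^2D(\mu_t)+C\big(\Theta N^{2\kappa}\ell^{-2}+\tilde H\big).$$
Adding the three bounds proves the claim. ∎

*Proof of Theorem 4.1.* By (5.3) and $M\le N^2$, we have $\int_0^TI\,dt\le C\Theta/M$. Lemma 5.2, Proposition 5.3 and Grönwall's inequality give
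$$\sup_{t\le T}\tilde H(t)\le C\tilde H(0)+C\Theta\Big(o(1)+\frac{\ell^2}M+\frac{N^{2\kappa}}\ell\Big).$$
Take $\ell=\lfloor N^\kappa M^{1/4}\rfloor$. Since $N^{4\kappa}\ll M\ll N^2$, both fractions tend to zero and $\ell<N$. Now use (5.1). ∎

*Proof of Theorem 4.2.* Under $\nu_t$, the variable $\frac{r_x-\mathfrak r_*}2\pm\frac{p_x-\mathfrak p_*}{2c}$ has mean $\varepsilon\sigma_\pm(N^{\kappa-\alpha}t,\,x/N\pm cN^\kappa t)$, and its centered version is regular. By (A.2), the centered part contributes a second moment of at most $CN^{2\alpha-1}(1+H_N(t))\to0$. The means form a Riemann sum that converges to the stated integral. ∎

## Appendix A. Tools common to both models

We use two standard properties of relative entropy: the chain rule, and the inequality $E_\mu F\le H(\mu|\nu)+\log E_\nu e^F$.

### A.1 The Doob decomposition

**Lemma A.1.** *Let $\nu$ be a product measure and $H=H(\mu|\nu)<\infty$. Order the sites, and let $\mathcal F_x$ be generated by the sites strictly before $x$. For a regular array $g$, put*
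$$\bar g_x=E_\mu[g_x\mid\mathcal F_x],\qquad \hat g_x=g_x-\bar g_x .$$
*Then*
$$\|\bar g\|^2\le CH,\qquad \|\hat g\|^2\le\|g\|^2\le C(N^d+H),$$
*and $E_\mu[\hat g_x\hat\xi_y]=0$ for $x\ne y$ and any two regular arrays $g,\xi$. Moreover, for deterministic $b$,*
$$|\langle b,g\rangle|\le C\big(H+|b|_2^2\big),\tag{A.1}$$
$$E_\mu\Big[\Big(\sum_xb_xg_x\Big)^2\Big]\le C|b|_\infty^2N^d(1+H).\tag{A.2}$$

*Proof.* Let $\phi_x\nu_x$ be the conditional law of $\eta_x$ given $\mathcal F_x$ under $\mu$, and put $H_x=\int\phi_x\log\phi_x\,d\nu_x$. The chain rule says that $E_\mu\sum_xH_x=H$. The entropy inequality gives
$$\int g_x^2\phi_x\,d\nu_x\le B(H_x+\log B).$$
Summing and taking expectations proves the bound on $\|g\|$. The inequality $\|\hat g\|\le\|g\|$ holds because conditional expectation is an orthogonal projection.

From $\log y\ge2(1-y^{-1/2})$ we get $\int(\sqrt{\phi_x}-1)^2d\nu_x\le\min(2,H_x)$. Since $g_x$ is centered under $\nu_x$, Cauchy–Schwarz gives
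$$\bar g_x^2=\Big(\int g_x(\sqrt{\phi_x}+1)(\sqrt{\phi_x}-1)\,d\nu_x\Big)^2\le C(1+H_x)\min(2,H_x)\le3CH_x .$$
This proves the bound on $\|\bar g\|$.

If $x$ precedes $y$, then $\hat g_x$ is $\mathcal F_y$-measurable and $E_\mu[\hat\xi_y\mid\mathcal F_y]=0$. The other order is symmetric, which proves orthogonality.

Finally, $\langle b,g\rangle=\langle b,\bar g\rangle$ gives (A.1). The left side of (A.2) is at most $2|b|_2^2\|\bar g\|^2+2|b|_\infty^2\|\hat g\|^2$, which gives (A.2). ∎

### A.2 Entropy production

The following inequality is classical; see [5] and [8, Appendix 1]. We include a proof because the noise in the chain is degenerate.

**Lemma A.2.** *In either model, there is a constant $c_1>0$, independent of $N$, such that*
$$H(\mu_t|\nu_*)+c_1M\int_0^tD(\mu_{t'})\,dt'\le H(\mu_0|\nu_*).$$

*Proof.* Write $\mu_t=f_t\nu_*$. For exclusion we may assume $f_0>0$, by continuity. The derivative of the entropy is $M\int f_t\,\mathcal L\log f_t\,d\nu_*$. Apply $y\log(z/y)\le z-y-(\sqrt z-\sqrt y)^2$ and the invariance of $\nu_*$. By (2.1), the two orientations of a bond give the same integral $D_{y,j}$. The claim follows with $c_1=\min_i(p_i+p_{i+d})$.

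For the chain, fix $N$. First suppose that $V$ is smooth with bounded derivatives of every order at least two, and that $f_0$ is positive, smooth, and constant outside a compact set. The density $f_t$ is obtained from $f_0$ by the diffusion semigroup of $N^{1+\kappa}(-\mathcal A+\gamma_N\mathcal S)$. This diffusion has additive noise and a smooth drift with bounded derivatives. So $f_t$ is bounded above and away from zero, and has bounded derivatives, locally uniformly in time. Integration by parts gives
$$\frac d{dt}H(\mu_t|\nu_*)=-\frac M2\sum_x\int\frac{(\mathcal Y_xf_t)^2}{f_t}\,d\nu_*\le-\frac M2D(\mu_t).$$
The last inequality follows from $2h\,\mathcal Y_xf-h^2f\le(\mathcal Y_xf)^2/f$.

For general $V$, use mollifications $V_n$, keeping the tension in $\nu_*$ fixed and renormalizing $f_0$. Then $V_n-V$ and $V_n'-V'$ tend to zero uniformly. The Gibbs measures and the laws at time $t$ converge weakly, and the initial entropies converge. Relative entropy is jointly lower semicontinuous. So is $D$, as a supremum of functionals that converge under this approximation. Fatou's lemma therefore preserves the integrated inequality.

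Finally, approximate a general $f_0$ of finite entropy by densities of the above kind, in $L^1(\nu_*)$ and with convergence of the entropy. The same lower semicontinuity argument applies. ∎

### A.3 Moving reference measures

Let $v_*$ denote $\varrho_*$ or $(\mathfrak p_*,\mathfrak r_*)$. In both models, the one-site equilibrium measure with mean $v$ has density
$$\exp\{\theta(v)\cdot\eta-\Lambda(\theta(v))\}$$
with respect to the one with mean $v_*$. The functions $\theta$ and $\Lambda$ are smooth, and $\nabla\Lambda(\theta(v))=v$. For a profile $v=(v_x)$ with values in a fixed small neighborhood of $v_*$, write $\nu_v$ for the product measure. The components of $\eta-v$ are regular for $\nu_v$.

**Lemma A.3.** *(i) For two such profiles $v,v'$ and any $\mu$,*
$$H(\mu|\nu_{v'})\le C\big(H(\mu|\nu_v)+|v-v'|_2^2\big).$$

*(ii) Let $v(t)$ be $C^1$ in time, with $|v(t)-v_*|_\infty\le C\varepsilon$. Put $H(t)=H(\mu_t|\nu_{v(t)})$ and $\theta_x=\theta(v_x(t))$, and assume $H(0)\le C\Theta$. Then $\sup_{t\le T}H(t)\le C\Theta$, $\int_0^TD(\mu_t)\,dt\le C\Theta/M$, and*
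$$H(t)\le H(0)-\int_0^tE_{\mu_{t'}}\Big[\sum_x\dot\theta_x\cdot(\eta_x-v_x)+N^{1+\kappa}\mathcal L\sum_x\theta_x\cdot\eta_x\Big]dt' .$$

*Proof.* (i) We may assume $H(\mu|\nu_v)<\infty$. Since $\log(d\nu_v/d\nu_{v'})$ is affine in $\eta$,
$$H(\mu|\nu_{v'})=H(\mu|\nu_v)+H(\nu_v|\nu_{v'})+\sum_x\big(\theta(v_x)-\theta(v'_x)\big)\cdot E_\mu[\eta_x-v_x].$$
Taylor's formula for $\Lambda$ bounds the middle term by $C|v-v'|_2^2$. Apply (A.1) to the last term.

(ii) Part (i) gives $H(\mu_0|\nu_*)\le C\Theta$. Lemma A.2 and a second use of (i) give the first two bounds. Now put
$$\Psi_t=\log\frac{d\nu_{v(t)}}{d\nu_*}=\sum_x\big[\theta_x\cdot\eta_x-\Lambda(\theta_x)\big].$$
Then $H(t)=H(\mu_t|\nu_*)-E_{\mu_t}\Psi_t$, and the first term is at most its initial value. Apply Dynkin's formula to the affine function $\Psi_t$, noting that $\partial_t\Psi_t=\sum_x\dot\theta_x\cdot(\eta_x-v_x)$. ∎

## References

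[1] F. Bolley and C. Villani, Weighted Csiszár–Kullback–Pinsker inequalities and applications to transportation inequalities. *Ann. Fac. Sci. Toulouse Math.* 14 (2005), 331–352.

[2] R. J. DiPerna and A. Majda, The validity of nonlinear geometric optics for weak solutions of conservation laws. *Comm. Math. Phys.* 98 (1985), 313–347.

[3] R. Esposito, R. Marra and H.-T. Yau, Diffusive limit of asymmetric simple exclusion. *Rev. Math. Phys.* 6 (1994), 1233–1267.

[4] P. Gonçalves, M. Jara and M. Simon, Second order Boltzmann–Gibbs principle for polynomial functions and applications. *J. Stat. Phys.* 166 (2017), 90–113.

[5] M. Z. Guo, G. C. Papanicolaou and S. R. S. Varadhan, Nonlinear diffusion limit for a system with nearest neighbor interactions. *Comm. Math. Phys.* 118 (1988), 31–59.

[6] M. Jara, C. Landim and K. Tsunoda, Derivation of viscous Burgers equations from weakly asymmetric exclusion processes. *Ann. Inst. Henri Poincaré Probab. Stat.* 57 (2021), 169–194.

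[7] M. Jara and O. Menezes, Non-equilibrium fluctuations of interacting particle systems. arXiv:1810.09526.

[8] C. Kipnis and C. Landim, *Scaling Limits of Interacting Particle Systems*. Springer, 1999.

[9] C. Landim and S. Sethuraman, Non-equilibrium fluctuations of gradient exclusion processes in dimension $d\le3$. arXiv:2609.37897.

[10] D. A. Levin and Y. Peres, Pólya's theorem on random walks via Pólya's urn. *Amer. Math. Monthly* 117 (2010), 220–231.

[11] K. Marton, A simple proof of the blowing-up lemma. *IEEE Trans. Inform. Theory* 32 (1986), 445–446.

[12] T. Seppäläinen, Perturbation of the equilibrium for a totally asymmetric stick process in one dimension. *Ann. Probab.* 29 (2001), 176–204.

[13] C. Stein, *Approximate Computation of Expectations*. Institute of Mathematical Statistics, 1986.

[14] B. Tóth and B. Valkó, Between equilibrium fluctuations and Eulerian scaling: perturbation of equilibrium for a class of deposition models. *J. Stat. Phys.* 109 (2002), 177–205.

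[15] B. Valkó, Hydrodynamic limit for perturbation of a hyperbolic equilibrium point in two-component systems. *Ann. Inst. Henri Poincaré Probab. Stat.* 42 (2006), 61–80.

[16] Z. Wang and X. Zhao, Quantitative convergence for sequential interacting diffusions via incremental relative entropy. arXiv:2602.01641.

[17] L. Xu, Hyperbolic scaling limit of non-equilibrium fluctuations for a weakly anharmonic chain. *Electron. J. Probab.* 25 (2020), 1–40.

[18] L. Xu and L. Zhao, Equilibrium perturbations for stochastic interacting systems. *Electron. J. Probab.* 28 (2023). arXiv:2206.01959.

[19] H.-T. Yau, Relative entropy and hydrodynamics of Ginzburg–Landau models. *Lett. Math. Phys.* 22 (1991), 63–80.

[20] L. Zhao, Equilibrium perturbations for asymmetric zero range process under diffusive scaling in dimensions $d\ge2$. arXiv:2209.08282.
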